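\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\CST}{\mathrm{CST}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Vtop}{V_\mu^{\mathrm{top}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\invvec}{invvec}
\DeclareMathOperator{\rowvec}{rowvec}
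\DeclareMathOperator{\colvec}{colvec}

\title{An Elementary Proof of the Basis Theorems\\
for the Top-Degree Garsia--Haiman Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chou \cite{chou} recently showed that Haglund's inversion statistic yields a
monomial basis of the top $t$-degree component of the Garsia--Haiman module
$V_\mu$, for every partition $\mu$. His proof depends on Haiman's $n!$
theorem and on the Haglund--Haiman--Loehr formula. We give a short,
self-contained proof that needs only the Vandermonde determinant and linear
algebra. The same argument gives Chou's flag basis and the fermionic formula
for the Hilbert series.
\end{abstract}

\section{Introduction}

Let $\xv=(x_1,\dots,x_n)$ and $\yv=(y_1,\dots,y_n)$, and let $\C[\xv,\yv]$
act on itself by differentiation,
$f\cdot g:=f(\partial_\xv,\partial_\yv)\,g$. A partition $\mu\vdash n$ whose
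diagram has cells $(c_1,r_1),\dots,(c_n,r_n)$ determines
\[
  \Delta_\mu:=\det\bigl(x_i^{c_j}y_i^{r_j}\bigr)_{i,j=1}^n,\qquad
  J_\mu:=\{f: f\cdot\Delta_\mu=0\},\qquad
  V_\mu:=\C[\xv,\yv]/J_\mu .
\]
The bigraded space $V_\mu$ is the \emph{Garsia--Haiman module} \cite{gh93}.
Using the Hilbert scheme of points in the plane, Haiman \cite{haiman} proved
that its dimension is $n!$ and that its Frobenius series is the modified
Macdonald polynomial. See Griffeth \cite{griffeth} for a recent approach
through Cherednik algebras. The Haglund--Haiman--Loehr formula \cite{hhl}
then expresses the Hilbert series of $V_\mu$ as a sum over fillings of $\mu$,
and one would like a basis with one monomial for each term. For hooks, such a
basis was found by Adin--Remmel--Roichman \cite{arr}.

Chou \cite{chou} treated all $\mu$ in the component $\Vtop$ of largest
$\yv$-degree, which is $n(\mu)=\sum_i(i-1)\mu_i$. His basis is indexed by the
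set $\CST_\mu$ of column-strict standard fillings. For such a filling
$\sigma$, the vector $\rowvec(\sigma)$ lists the rows of the labels, and
$\invvec(\sigma)$ counts Haglund's inversion triples according to their
middle label. Section~\ref{sec:background} has the definitions.

\begin{example}\label{ex:running}
Our running example is the filling
\[
  \sigma=\begin{ytableau}5&4\\2&3&1\end{ytableau}
\]
of shape $(3,2)$. It has $\invvec(\sigma)=(2,0,0,1,0)$ and
$\rowvec(\sigma)=(0,0,0,1,1)$, so it contributes $x_1^2x_4y_4y_5$.
\end{example}

\begin{mainthm}[Haglund basis \cite{chou}]\label{thm:A}
For every partition $\mu$, the classes of the monomials
$\xv^{\invvec(\sigma)}\yv^{\rowvec(\sigma)}$, $\sigma\in\CST_\mu$, form a
basis of $\Vtop$.
\end{mainthm}

The proof in \cite{chou}, the only one we know of, works with functions on an
orbit of $n!$ points in $\C^{2n}$. It relates these to $V_\mu$ through a
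theorem of Garsia and Haiman \cite{gh96} whose hypothesis is the $n!$
theorem, and it takes the graded dimensions from \cite{haiman,hhl}. Our aim
is to prove Theorem~\ref{thm:A} without any of this.

We identify $\Vtop$ with a space of derivatives of products of Vandermonde
determinants in $\xv$ alone. Each $\sigma\in\CST_\mu$ gives two derivatives
of the same degree: $P_\sigma$, which represents the monomial in
Theorem~\ref{thm:A}, and a companion $Q_\sigma$. The $Q_\sigma$ are
independent because their leading monomials differ. Both families are the
lowest-degree components of bases of a single space, spanned by
$|\CST_\mu|$ monomials in the variables $1+x_1,\dots,1+x_n$. Comparing these
two bases proves the theorem. No dimension of $\Vtop$ has to be known in
advance. The companions give the second basis of \cite{chou}.

\begin{mainthm}[Flag basis \cite{abb,chou}]\label{thm:B}
For $\beta\in\Z_{\ge0}^n$ put
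\[
  \lambda^{(a)}_r(\beta):=\#\{i\le a:\beta_i=r-1\},\qquad
  g_a(\beta):=\lambda^{(a)}_{\beta_a+1}(\beta)
              -\lambda^{(a)}_{\beta_a+2}(\beta).
\]
Let $\Lat_\mu$ be the set of \emph{lattice words}, those $\beta$ for which
every $\lambda^{(a)}(\beta)$ is a partition and $\lambda^{(n)}(\beta)=\mu$.
Then the classes of the monomials $\xv^\zeta\yv^\beta$, with
$\beta\in\Lat_\mu$ and $0\le\zeta_a<g_a(\beta)$ for all $a$, form a basis of
$\Vtop$. Hence, grading by $\xv$-degree and writing
$[m]_q=1+q+\dots+q^{m-1}$,
\[
  \Hilb_q(\Vtop)=\sum_{\beta\in\Lat_\mu}\prod_{a=1}^n[g_a(\beta)]_q .
\]
\end{mainthm}

\begin{maincor}[Row-word enumeration \cite{brv,chou}]\label{cor:C}
If $\beta\in\Lat_\mu$, then
\[
  \sum_{\sigma\in\CST_\mu,\ \rowvec(\sigma)=\beta}q^{|\invvec(\sigma)|}
  =\prod_{a=1}^n[g_a(\beta)]_q .
\]
\end{maincor}

Everything we use is proved below, but several ingredients come from earlier
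work. The space of derivatives was studied by N.~Bergeron and Garsia
\cite{bg}; see also \cite{aval}. After transposing $\mu$, the $Q_\sigma$ are
the basis of Aval, F.~Bergeron and N.~Bergeron \cite[Theorem~2.3]{abb}. Thus
Theorem~\ref{thm:B} is equivalent to their theorem, and
Lemmas~\ref{lem:garnir} and~\ref{lem:leading} follow their arguments.
Lemma~\ref{lem:weight} is the standard case of an identity of
Bhattacharya--Ratheesh--Viswanath \cite[Proposition~8.1]{brv}. Passing to
lowest components is the ``least space'' construction of de Boor and Ron
\cite{dbr}, a dual form of the orbit method of Garsia and Procesi \cite{gp}.
From \cite{chou} we keep the Newton polynomials, and the plan of reaching a
homogeneous basis from a triangular inhomogeneous one by matching degrees.
Our contribution is to let the Newton polynomials act on Vandermonde products
through Euler operators, and to compare the result directly with the
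$Q_\sigma$. This removes the deep theorems above, along with the two
filtrations, the column antisymmetrizers and the separate triangularity in
row words used in \cite{chou}.

Section~\ref{sec:background} fixes notation and eliminates the
$\yv$-variables. Section~\ref{sec:proof} proves Theorem~\ref{thm:A}, and
Section~\ref{sec:fermionic} deduces Theorem~\ref{thm:B} and
Corollary~\ref{cor:C}. Section~\ref{sec:future} closes with a question.

\section{Background}\label{sec:background}

\subsection{Combinatorial preliminaries}

We draw the diagram
$D_\mu=\{(c,r):0\le r<\ell(\mu),\ 0\le c<\mu_{r+1}\}$ in French notation,
numbering columns $c$ and rows $r$ from $0$. A \emph{standard filling}
$\sigma$ places the labels $1,\dots,n$ bijectively in the cells. Let
$(c_\sigma(a),r_\sigma(a))$ be the cell of the label $a$, and put
\[
  \colvec(\sigma):=(c_\sigma(1),\dots,c_\sigma(n)),\qquad
  \rowvec(\sigma):=(r_\sigma(1),\dots,r_\sigma(n)).
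\]
We call $\rowvec(\sigma)$ the \emph{row word}. The set $\CST_\mu$ consists of
the standard fillings whose columns increase upward. Such a filling is
determined by its vector $\colvec$. Sorting the columns of any standard
filling gives an element of $\CST_\mu$ and leaves $\colvec$ unchanged. We
write $|\alpha|$ for the sum of the entries of a vector $\alpha$.

\begin{defn}\label{def:inv}
Let $\sigma\in\CST_\mu$. The $a$-th entry of $\invvec(\sigma)$ is the number
of labels $b>a$ to the left of $a$ in its row such that either $b$ is in the
bottom row or the label directly below $b$ is smaller than $a$.
\end{defn}

\subsection{Garsia--Haiman modules and Garnir polynomials}

The \emph{Garnir polynomial} of a standard filling $\sigma$ is the product of
the Vandermonde determinants of its rows:
\begin{equation}\label{eq:garnir}
  \Gamma_\sigma
  :=\prod_{\substack{a<b\\ r_\sigma(a)=r_\sigma(b)}}(x_b-x_a)
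   =\sum_{\rho:\ \rowvec(\rho)=\rowvec(\sigma)}\pm\,\xv^{\colvec(\rho)},
\end{equation}
where $\rho$ runs over standard fillings. It is homogeneous of degree
$n(\mu')=\sum_i\binom{\mu_i}{2}$. Write $\partial_a=\partial/\partial x_a$,
and let $H_\mu\subseteq\C[\xv]$ be the span of all
$\partial^\alpha\Gamma_\sigma$, with $\alpha\in\Z_{\ge0}^n$ and $\sigma$ a
standard filling.

\begin{lem}\label{lem:garnir}
The map $f\mapsto f\cdot\Delta_\mu$ induces an isomorphism $\Vtop\to H_\mu$.
It sends $\xv^\alpha\yv^{\rowvec(\sigma)}$ to a nonzero scalar times
$\partial^\alpha\Gamma_\sigma$.
\end{lem}

\begin{proof}
The induced map on $V_\mu$ is injective by the definition of $J_\mu$, and
$\Vtop$ is spanned by the $\xv^\alpha\yv^\beta$ with $|\beta|=n(\mu)$. Group
the columns of the matrix defining $\Delta_\mu$ according to the rows of
$D_\mu$. Laplace expansion gives
$\Delta_\mu=\sum\pm\,\yv^{\rowvec(\sigma)}\Gamma_\sigma$, with one term for
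each row word. All of these terms have $\yv$-degree $n(\mu)$. So for
$|\beta|=n(\mu)$, the polynomial $\xv^\alpha\yv^\beta\cdot\Delta_\mu$ equals
$\pm\beta_1!\cdots\beta_n!\,\partial^\alpha\Gamma_\sigma$ if
$\beta=\rowvec(\sigma)$, and is zero if $\beta$ is not a row word.
\end{proof}

\section{Euler operators and the top-degree basis}\label{sec:proof}

\subsection{Column heights}

Fix $\sigma\in\CST_\mu$, and build it by placing $1,2,\dots,n$ in turn. Let
$h^{(a)}_c$ be the number of labels $\le a$ in column $c$. These labels fill
the lowest cells of the column. The \emph{height vector} $h^{(a)}$ starts at
$h^{(0)}=0$ and ends at $h^{(n)}=\mu'$. Step $a$ raises column $c_\sigma(a)$
from height $r_\sigma(a)$ to height $r_\sigma(a)+1$. We record the columns on
its left that have its old height, and those on its right that have its new
height:
\begin{align*}
  L_a(\sigma)&:=\{c<c_\sigma(a): h^{(a-1)}_c=r_\sigma(a)\},\\
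  R_a(\sigma)&:=\{c>c_\sigma(a): h^{(a-1)}_c=r_\sigma(a)+1\}.
\end{align*}
Every column $c<c_\sigma(a)$ has a cell in the row of $a$. It lies in
$L_a(\sigma)$ exactly when the label of that cell exceeds $a$ and the label
below it, if any, is smaller than $a$. By Definition~\ref{def:inv},
\[
  \invvec(\sigma)=(|L_1(\sigma)|,\dots,|L_n(\sigma)|).
\]
Define $\zeta(\sigma):=(|R_1(\sigma)|,\dots,|R_n(\sigma)|)$, which is the
flag inversion code of \cite{chou}, and set
\[
  P_\sigma:=\partial^{\invvec(\sigma)}\Gamma_\sigma,\qquad
  Q_\sigma:=\partial^{\zeta(\sigma)}\Gamma_\sigma .
\]

\begin{lem}[equal degrees]\label{lem:weight}
We have $|\invvec(\sigma)|=|\zeta(\sigma)|$. Hence $P_\sigma$ and $Q_\sigma$
are both homogeneous of degree $\delta(\sigma):=n(\mu')-|\invvec(\sigma)|$.
\end{lem}

\begin{proof}
Count the pairs of columns $c<c'$ in which $c$ is currently strictly lower
than $c'$. Step $a$ creates $|L_a(\sigma)|$ such pairs and destroys
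$|R_a(\sigma)|$. There are none at the start. There are none at the end,
because $\mu'$ is weakly decreasing.
\end{proof}

\begin{lem}[leading monomials]\label{lem:leading}
The polynomials $Q_\sigma$, $\sigma\in\CST_\mu$, are linearly independent.
\end{lem}

\begin{proof}
Use the lexicographic order with $x_n>\dots>x_1$. The leading monomial of
$\Gamma_\sigma$ is $\xv^s$, where $s_a$ is the number of labels smaller than
$a$ in the row of $a$. Equivalently, $s_a$ counts the other columns that are
at least as high as column $c_\sigma(a)$ after step $a$. List the columns by
decreasing height $h^{(a)}_c$, breaking ties from left to right. Then
$v_a:=s_a-|R_a(\sigma)|$ is the number of columns listed before
$c_\sigma(a)$. In particular $v_a\ge0$, so $Q_\sigma$ is nonzero with leading
monomial $\xv^v$.

Now $h^{(a)}$ and $v_a$ determine $c_\sigma(a)$, and hence $h^{(a-1)}$.
Starting from $h^{(n)}=\mu'$, we recover $\sigma$ from $v$. The leading
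monomials are therefore distinct.
\end{proof}

\begin{example}
The filling in Example~\ref{ex:running} has height vectors
\[
  000,\quad 001,\quad 101,\quad 111,\quad 121,\quad 221 .
\]
The nonempty sets are $L_1=\{0,1\}$, $R_2=R_3=\{2\}$, $L_4=\{0\}$ and
$R_5=\{1\}$. The count in Lemma~\ref{lem:weight} runs through $0,2,1,0,1,0$.
Here $v=(0,0,1,0,0)$, and indeed
$Q_\sigma=\partial_2\partial_3\partial_5\Gamma_\sigma=2(x_3-x_2)$.
\end{example}

\subsection{Euler operators and Newton polynomials}

Put $z_a:=1+x_a$ and
\[
  U_\mu:=\operatorname{span}\{\zv^{\colvec(\tau)}:\tau\in\CST_\mu\}
  \subseteq\C[\xv],\qquad\text{so that}\qquad \dim U_\mu=|\CST_\mu| .
\]
Since $x_b-x_a=z_b-z_a$, the expansion \eqref{eq:garnir} of $\Gamma_\sigma$
remains valid with $\zv$ in place of $\xv$. Sorting columns shows that
$\Gamma_\sigma\in U_\mu$ for every standard filling $\sigma$.

The \emph{Euler operator} $\theta_a:=z_a\partial_a$ multiplies each monomial
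in $\zv$ by its exponent of $z_a$, so it preserves $U_\mu$. Degrees will
always refer to the variables $\xv$. For a scalar $c$ we have
$\theta_a-c=\partial_a+(x_a\partial_a-c)$. The first summand lowers degree by
one, and the second preserves degree. Consequently
\begin{equation}\label{eq:lowest}
  (\theta_{a_1}-c_1)\cdots(\theta_{a_m}-c_m)\,\Gamma_\sigma
  =\partial_{a_1}\cdots\partial_{a_m}\Gamma_\sigma
   +\bigl(\text{terms of degree}>n(\mu')-m\bigr).
\end{equation}

\begin{defn}
For $\sigma\in\CST_\mu$, define two elements of $U_\mu$ by
\[
  F_\sigma:=\Bigl(\prod_{a=1}^n\ \prod_{c\in L_a(\sigma)}(\theta_a-c)\Bigr)
            \Gamma_\sigma,
  \qquad
  G_\sigma:=\theta^{\zeta(\sigma)}\Gamma_\sigma .
\]
\end{defn}

The operator in parentheses is Chou's Newton polynomial, evaluated at
$\theta$. By \eqref{eq:lowest} and Lemma~\ref{lem:weight}, $F_\sigma$ and
$G_\sigma$ have no terms of degree below $\delta(\sigma)$, and their
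components of degree $\delta(\sigma)$ are $P_\sigma$ and $Q_\sigma$
respectively.

\begin{lem}[triangularity]\label{lem:triangular}
The polynomials $F_\sigma$, $\sigma\in\CST_\mu$, form a basis of $U_\mu$.
\end{lem}

\begin{proof}
Read the cells of $D_\mu$ from the top row down, and from left to right in
each row. Write $\sigma\prec\tau$ if the smallest label placed differently in
$\sigma$ and $\tau$ is read later in $\tau$. This is a lexicographic, hence
total, order on $\CST_\mu$. By \eqref{eq:garnir},
\[
  F_\sigma=\sum_{\rho:\ \rowvec(\rho)=\rowvec(\sigma)}
  \pm\Bigl(\prod_{a=1}^n\ \prod_{c\in L_a(\sigma)}(c_\rho(a)-c)\Bigr)
  \zv^{\colvec(\rho)} .
\]
The term $\rho=\sigma$ is nonzero. Let $\rho\ne\sigma$ give another nonzero
term, and let $\tau\in\CST_\mu$ be obtained by sorting the columns of $\rho$.
It suffices to show that $\sigma\prec\tau$.

Let $a$ be the smallest label placed differently in $\rho$ and $\sigma$, and
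put $c=c_\rho(a)$. Then $c\neq c_\sigma(a)$ because the row words agree, and
$c\notin L_a(\sigma)$ because the term is nonzero. The labels smaller than
$a$ lie in $\rho$ as they do in $\sigma$, in increasing order at the bottoms
of the columns. Sorting therefore fixes them, and it moves $a$ weakly down
from the cell $(c,r_\sigma(a))$ to the cell $(c,h^{(a-1)}_c)$, where the
height is that of $\sigma$. If $h^{(a-1)}_c<r_\sigma(a)$, then $a$ is in a
lower row of $\tau$ than of $\sigma$. If $h^{(a-1)}_c=r_\sigma(a)$, then $a$
is in the same row, and $c\notin L_a(\sigma)$ forces $c>c_\sigma(a)$. In both
cases $\sigma\prec\tau$.
\end{proof}

\begin{example}
In Example~\ref{ex:running} we have $\zv^{\colvec(\sigma)}=z_1^2z_3z_4$ and
\[
  F_\sigma=\theta_1(\theta_1-1)\theta_4\,\Gamma_\sigma
          =-2z_1^2z_3z_4+2z_1^2z_2z_4
          =2(1+x_1)^2(1+x_4)(x_2-x_3).
\]
The monomial $z_1^2z_2z_4$ belongs to the filling with $2$ and $3$ exchanged,
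which comes after $\sigma$. The lowest component is $P_\sigma=2(x_2-x_3)$.
\end{example}

\subsection{Proof of the basis theorem}

By Lemma~\ref{lem:garnir}, Theorem~\ref{thm:A} is the assertion about the
$P_\sigma$ in the next theorem.

\begin{thm}\label{thm:main}
Each of the families $(P_\sigma)_{\sigma\in\CST_\mu}$ and
$(Q_\sigma)_{\sigma\in\CST_\mu}$ is a basis of $H_\mu$.
\end{thm}

\begin{proof}
Consider a nontrivial linear combination $f=\sum_\tau u_\tau G_\tau$, and let
$j$ be the least value of $\delta(\tau)$ with $u_\tau\ne0$. The component of
$f$ of degree $j$ is $\sum_{\delta(\tau)=j}u_\tau Q_\tau$, which is nonzero
by Lemma~\ref{lem:leading}. This has two consequences. First, the $G_\tau$
are independent, and so they form a basis of $U_\mu$. Second:
\begin{itemize}
\item[$(*)$] If $f=\sum_\tau u_\tau G_\tau$ has no terms of degree below $k$,
then $u_\tau=0$ whenever $\delta(\tau)<k$, and the component of $f$ of degree
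$k$ is $\sum_{\delta(\tau)=k}u_\tau Q_\tau$.
\end{itemize}

By \eqref{eq:lowest}, every nonzero derivative $\partial^\alpha\Gamma_\rho$
is the lowest component of $\theta^\alpha\Gamma_\rho\in U_\mu$. By $(*)$, it
is a linear combination of the $Q_\tau$. So the $Q_\tau$ span $H_\mu$, and
they form a basis.

Next write $F_\sigma=\sum_\tau u_{\sigma\tau}G_\tau$. The matrix
$(u_{\sigma\tau})$ is invertible by Lemma~\ref{lem:triangular}. Applying
$(*)$ to $F_\sigma$ with $k=\delta(\sigma)$ gives
\[
  u_{\sigma\tau}=0\ \text{ if }\delta(\tau)<\delta(\sigma),
  \qquad\quad
  P_\sigma=\sum_{\tau:\ \delta(\tau)=\delta(\sigma)}u_{\sigma\tau}Q_\tau .
\]
Thus the matrix is block triangular, with one square diagonal block for each
value of $\delta$. These blocks must be invertible, and they express the
$P_\sigma$ in terms of the $Q_\tau$. Hence the $P_\sigma$ also form a basis.
\end{proof}

\section{The flag basis and the fermionic formula}\label{sec:fermionic}

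It remains to list the pairs $(\rowvec(\sigma),\zeta(\sigma))$. The following
bijection appears in \cite{brv,chou}, where it is built row by row. We read
it off from the height vectors.

\begin{lem}\label{lem:bijection}
The map $\sigma\mapsto(\rowvec(\sigma),\zeta(\sigma))$ is a bijection from
$\CST_\mu$ to the set of pairs $(\beta,\zeta)\in\Lat_\mu\times\Z_{\ge0}^n$
with $\zeta_a<g_a(\beta)$ for all $a$.
\end{lem}

\begin{proof}
Say that a height vector has \emph{type} $\lambda$ if, for every $r\ge1$,
exactly $\lambda_r$ of its entries are at least $r$. If $\sigma\in\CST_\mu$
has row word $\beta$, then $h^{(a)}$ has type $\lambda^{(a)}(\beta)$. Types
are partitions, so $\beta\in\Lat_\mu$.

Now fix $\beta\in\Lat_\mu$. To choose $\sigma\in\CST_\mu$ with row word
$\beta$ is to start from $h^{(n)}=\mu'$ and, for $a=n,\dots,1$, to form
$h^{(a-1)}$ by subtracting one from an entry of $h^{(a)}$ equal to
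$\beta_a+1$. By downward induction, $h^{(a)}$ has type $\lambda^{(a)}(\beta)$
whatever choices have been made. So it has exactly $g_a(\beta)$ entries equal
to $\beta_a+1$. The number of these to the right of the chosen one is
$|R_a(\sigma)|$, which takes each of the values $0,\dots,g_a(\beta)-1$ for
exactly one choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}]
By Lemma~\ref{lem:garnir} and Theorem~\ref{thm:main}, the monomials
$\xv^{\zeta(\sigma)}\yv^{\rowvec(\sigma)}$ give a basis of $\Vtop$. By
Lemma~\ref{lem:bijection}, they are the monomials of Theorem~\ref{thm:B}, and
the sum of $q^{|\zeta(\sigma)|}$ over the fillings with row word $\beta$ is
$\prod_a[g_a(\beta)]_q$. This gives the Hilbert series. Together with
Lemma~\ref{lem:weight}, it gives Corollary~\ref{cor:C}.
\end{proof}

\begin{rem}
The compatibility with the row-word filtration in \cite[Section~4.3]{chou}
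also follows. It says that the elements of either basis with row word
$\le_{\mathrm{lex}}\beta$ span the same subspace of $\Vtop$ as all the
$\xv^\alpha\yv^\gamma$ with $|\gamma|=n(\mu)$ and
$\gamma\le_{\mathrm{lex}}\beta$. Sorting the columns of a filling cannot
increase its row word, since the smallest label that moves goes down. Hence
the span of the $\zv^{\colvec(\tau)}$ with $\tau\in\CST_\mu$ and
$\rowvec(\tau)\le_{\mathrm{lex}}\beta$ contains every $\Gamma_\rho$ with
$\rowvec(\rho)\le_{\mathrm{lex}}\beta$. It is also stable under the
$\theta_a$. The proof of Theorem~\ref{thm:main} now applies with this span in
place of $U_\mu$, using only fillings with row word
$\le_{\mathrm{lex}}\beta$.
\end{rem}

\section{Future directions}\label{sec:future}

The only scalars that had to be nonzero were the factorials in
Lemma~\ref{lem:garnir}, the leading coefficients in Lemma~\ref{lem:leading},
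and the diagonal coefficients in Lemma~\ref{lem:triangular}. Up to sign, each
is a product of positive integers less than $\max(\mu_1,\ell(\mu))$.
Theorems~\ref{thm:A} and~\ref{thm:B} therefore hold over any field whose
characteristic is zero or at least this maximum.

The argument does not reach the lower $t$-degrees, where the derivatives of
$\Delta_\mu$ still involve $\yv$. It does suggest separating the basis one
wants from a companion whose independence is easy to see.

\begin{problem}
Find analogues of the $Q_\sigma$ and of Lemma~\ref{lem:weight} for the
component of $V_\mu$ of $\yv$-degree $n(\mu)-1$.
\end{problem}

\end{document}
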